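\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[marginratio=1:1,height=600pt,width=460pt,tmargin=100pt]{geometry}
\usepackage[font=small]{caption}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\erho}{\varepsilon_\rho}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A Short Proof of Graph Laplacian Convergence\\ for kNN Self-tuned Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
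A self-tuned kernel takes its bandwidth at each data point from a $k$-nearest neighbor (kNN) distance.
For data on a closed manifold, Cheng and Wu proved that this bandwidth is uniformly consistent, and that the resulting graph Laplacian converges, with rates, to a weighted Laplacian: as a Dirichlet form, point-wise, and weakly.
We give a short, self-contained proof of these results, including the dependence of the variance errors on the data density.
In coordinates given by the Morse lemma, the variable-bandwidth kernel is exactly radial, so the order of the bias follows from parity.
The symmetry of the kernel then identifies the limiting operator from a leading-order calculation.
The kernel is never expanded, and no curvature or drift term is computed.
The proof needs one derivative of the kernel function instead of four, and it gives smaller point-wise and weak errors than the original.
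\end{abstract}

\section{Introduction}

Many methods of geometric data analysis start from an affinity matrix that decays with pairwise distance, and from the graph Laplacian built on it.
When the samples are unevenly spread, no single length scale suits all of them, and the self-tuned kernel of \cite{ZP} lets each sample use its own kNN distance.
Cheng and Wu \cite{CW} studied the family
\begin{equation}\label{eq:W}
W^{(\alpha)}_{ij}=k_0\left(\frac{\|x_i-x_j\|^2}{\epsilon\,\hrho(x_i)\hrho(x_j)}\right)\frac{1}{\hrho(x_i)^\alpha\hrho(x_j)^\alpha},\qquad \alpha\in\R .
\end{equation}
Here $X=\{x_i\}_{i=1}^{N_x}$ is an i.i.d.\ sample from a density $p$ on a $d$-dimensional manifold $\calM\subset\R^D$, and $\hrho$ is the rescaled kNN distance to a second, independent sample $Y$ of size $N_y$.

Their main result has two parts, and we reprove both.

$\bullet$ The bandwidth $\hrho$ converges to $\brho=p^{-1/d}$, with uniform relative error
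\[
\erho=O\big((k/N_y)^{2/d},\ \sqrt{\log N_y/k}\big).
\]

$\bullet$ Given such a bandwidth, the graph Laplacian converges to the weighted Laplacian of the density $p_\alpha=p^{1+2(\alpha-1)/d}$.
With $N=N_x$, and up to logarithms, the errors we obtain are
\[
\underbrace{O(\epsilon,\ \erho,\ N^{-1/2}\epsilon^{-d/4})}_{\text{Dirichlet form}},\qquad
\underbrace{O(\epsilon,\ \erho/\sqrt\epsilon,\ N^{-1/2}\epsilon^{-1/2-d/4})}_{\text{point-wise}},\qquad
\underbrace{O(\epsilon,\ \erho,\ N^{-1/2})}_{\text{weak}} .
\]
The first is the bound of \cite{CW}. In the other two, \cite{CW} has $\erho/\epsilon$ in place of $\erho/\sqrt\epsilon$, and $(N\epsilon)^{-1/2}$ in place of $N^{-1/2}$.
Tab.~\ref{tab:roadmap} matches the statements. Apart from calculus on manifolds, the only result we quote is Bernstein's inequality, for sums and for U-statistics.

{\bf Notations.}
We keep the notation of \cite{CW} and refer to the numbering of its arXiv version.
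We write $O(g_1,\dots,g_n)$ for $O(|g_1|+\dots+|g_n|)$, and $g_1=\Omega(g_2)$ for $g_1/g_2\to\infty$.
The constant in $O^{[1]}$ depends only on $(d,k_0)$, and that in $O^{[\alpha]}$ only on $(d,k_0,\alpha)$.
Other superscripts, as in $O^{[f,p]}$, list what the constant depends on besides $(\calM,k_0,\alpha)$.
In the proofs, a plain $O$ may depend on all the fixed data.
No constant, and no threshold for large $N$, depends on the point $x\in\calM$.

\begin{table}[t]
\centering\small
\caption{Roadmap of the proof. Each row also uses Bernstein's inequality (Lemma \ref{lem:bern}).}\label{tab:roadmap}
\begin{tabular}{l|l|l|l}
\hline
 & Statement in \cite{CW} & Statement here & Derived from\\
\hline
Bandwidth & Thm.~2.3 & Thm.~\ref{thm:knn} & Lemma \ref{lem:chart}\\
Dirichlet form & Thm.~3.3 & Thm.~\ref{thm:form} & Prop.~\ref{prop:moments}, Lemma \ref{lem:compare}\\
Point-wise & Thms.~3.5, 3.6 & Thm.~\ref{thm:point} & Prop.~\ref{prop:moments}, Lemma \ref{lem:compare}\\
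Weak & Thm.~3.7 & Thm.~\ref{thm:weak} & Prop.~\ref{prop:moments}, Lemma \ref{lem:compare}\\
\hline
\end{tabular}
\end{table}

\subsection{Summary of the Argument}

The proof in \cite{CW} starts from the fixed-bandwidth expansion of Coifman and Lafon \cite{CL}.
It Taylor-expands $k_0$ to fourth order, applies the fixed-bandwidth expansion to each of the five terms, and recombines the coefficients.
It then exchanges $\hrho$ for $\brho$ separately in each type of integral, and obtains the point-wise variance by cancellation among second-order expansions.
We replace these steps by three observations.
\begin{enumerate}
\item \emph{The kernel can be made exactly radial.}
Around each $x$ there is a coordinate $u$ in which $\|x-y\|^2/(\brho(x)\brho(y))=|u|^2$.
A kernel integral then becomes the integral of a smooth function against $k_0(|u|^2/\epsilon)$, and the odd Taylor terms of that function drop out.
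\item \emph{The second-order coefficient need not be computed.}
For a symmetric kernel, the first moment of $f(y)-f(x)$ is determined by the second moments, which are needed only to leading order.
\item \emph{One inequality between kernels removes $\hrho$.}
We apply it to integrands that already contain the increment $f(y)-f(x)$.
The variances are then moments of the increment, and again the leading order is enough.
\end{enumerate}

\subsection{Related Works}

Point-wise rates for a fixed bandwidth go back to \cite{CL,Singer}.
Ting, Huang and Jordan \cite{THJ} found the limits of kNN and self-tuned graph Laplacians, without rates, by computing the first two moments of the random walk, and they observed that symmetric constructions lead to weighted Laplacians.
Berry and Harlim \cite{BH} obtained rates for a known smooth bandwidth, using an adjoint argument to pass between two one-sided kernels.
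Berry and Sauer \cite{BS} interpreted the self-tuned distance as a conformal change of metric.
For uniform bounds on kNN density estimates on manifolds, see also \cite{Jiang}.

The closest work after \cite{CW} is that of Cheng, Tan and Wu \cite{CTW}.
For a wider class of $C^3$ affinities, and with the bandwidth estimated from $X$ itself, they reach the point-wise rate $N^{-2/(d+6)}$, up to a logarithm, through a refined kNN estimate.
The gain from $\erho/\epsilon$ to $\erho/\sqrt\epsilon$ already underlies that rate, so we do not claim it as new. We do not reprove their theorem.
Non-smooth kernels are treated in \cite{CGT,GNT}, with a bias of order $\sqrt\epsilon$ in the present scaling; those papers also apply concentration directly to increments.
Xu \cite{Xu} proves point-wise convergence for kernels of a smooth symmetric divergence, of which the squared self-tuned distance with bandwidth $\brho$ is an example.
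There, symmetry shows that the divergence agrees with a squared geodesic distance up to a fourth-order error, and the classical expansion is then carried out.

Our tools are classical.
The Morse lemma \cite{Milnor} is a standard route to Laplace's method \cite{Wong}, and the proof of it that we include is a standard one.
That a symmetric diffusion operator is determined by its measure and its carr\'e du champ is a basic principle \cite{BGL}.
From \cite{CW} we keep the bracketing and net argument for $\hrho$, the exponential envelope of $k_0$, the reduction to a U-statistic, and polarization for the weak limit.
Our contribution is to combine the Morse coordinates with symmetry, which makes the kernel expansions unnecessary.

\section{kNN Estimation of the Bandwidth}\label{sec:knn}

This section states the one geometric lemma that we need and the consistency of $\hrho$.
Proofs are in Section \ref{sec:proofs} and Appendix \ref{app:chart}. The following is assumed throughout the paper.

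\begin{assumption}[Manifold and density]\label{as:M}
$\calM$ is a compact $d$-dimensional $C^\infty$ submanifold of $\R^D$ without boundary, with the induced metric and volume $dV$.
All samples are drawn independently from $dP=p\,dV$, where $p\in C^\infty(\calM)$ is positive.
\end{assumption}

\subsection{Coordinates Adapted to a Bandwidth}

Let $B_c=\{u\in\R^d:|u|<c\}$, and let $v_d$ be the volume of $B_1$.

\begin{lemma}\label{lem:chart}
Let $\rho\in C^\infty(\calM)$ be positive and $Q(x,y)=\|x-y\|^2/(\rho(x)\rho(y))$.
There are $c>0$ and, for every $x\in\calM$, a diffeomorphism $\psi_x$ from $B_c$ onto $\{y\in\calM:Q(x,y)<c^2\}$ such that
\[
Q(x,\psi_x(u))=|u|^2 .
\]
Write $dP=J_x(u)\,du$ in this chart. The derivatives of $\psi_x$ and $J_x$ of each order are bounded uniformly in $(x,u)$, and
\[
\psi_x(0)=x,\qquad \|\psi_x'(0)u\|=\rho(x)|u|,\qquad J_x(0)=p(x)\rho(x)^d .
\]
\end{lemma}

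We use the lemma with $\rho\equiv1$ for the kNN distance, and with $\rho=\brho=p^{-1/d}$, for which $J_x(0)=1$, for the graph Laplacian.

\subsection{Uniform Consistency of $\hrho$}

Let $\hat R(x)$ be the $k$-th smallest of the distances from $x$ to the points of $Y$, and put
\[
\hrho(x)=\hat R(x)/r,\qquad r=\left(\frac{k}{v_dN_y}\right)^{1/d}.
\]

\begin{theorem}\label{thm:knn}
Let $N=N_y\to\infty$ with $k=o(N)$ and $k=\Omega(\log N)$. For large $N$, with probability greater than $1-N^{-10}$,
\[
\sup_{x\in\calM}\frac{|\hrho(x)-\brho(x)|}{\brho(x)}\le O^{[p]}\left(\Big(\frac kN\Big)^{2/d}\right)+\frac9d\sqrt{\frac{\log N}{k}} .
\]
\end{theorem}

The corresponding constant in \cite[Theorem 2.3]{CW} is $3\sqrt{13}>9$.

\section{Analysis of the Graph Laplacian}\label{sec:lap}

From now on $N=N_x$, and we condition on $Y$. The only property of $\hrho$ that we use is the one supplied by Theorem \ref{thm:knn}.
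The following is assumed in all statements of this section.

\begin{assumption}[Kernel and bandwidth]\label{as:k}
(i) The function $k_0\ge0$ is continuous on $[0,\infty)$, $C^1$ on $(0,\infty)$ and not identically zero, and $k_0(t),|k_0'(t)|\le a_0e^{-at}$ for some $a_0,a>0$.

(ii) For each $N$, $\hrho$ is a deterministic measurable function with $\sup_\calM|\hrho/\brho-1|\le\erho<0.1$. Both $\epsilon$ and $\erho$ tend to $0$ as $N\to\infty$.
\end{assumption}

In \cite{CW}, part (i) is required for four derivatives.

\subsection{Operators and Dirichlet Forms}

For a function $h$ on $[0,\infty)$ let $m_l[h]=\int_{\R^d}h(|u|^2)|u_1|^l\,du$, and let $m_l=m_l[k_0]$. Put
\[
\delta f(x,y)=f(y)-f(x),\qquad
\hat K(x,y)=\epsilon^{-d/2}k_0\left(\frac{\|x-y\|^2}{\epsilon\hrho(x)\hrho(y)}\right)\big(\hrho(x)\hrho(y)\big)^{-\alpha}.
\]
The graph Dirichlet form of \eqref{eq:W}, and its un-normalized and modified random-walk Laplacians, are
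\begin{gather*}
E_N(f,f)=\frac1{\epsilon m_2N^2}\sum_{i,j=1}^N\hat K(x_i,x_j)\,\delta f(x_i,x_j)^2,\\
L^{(\alpha)}_{un}f(x)=\frac2{\epsilon m_2N}\sum_{j=1}^N\hat K(x,x_j)\,\delta f(x,x_j),\qquad
L^{(\alpha)}_{rw'}f(x)=\frac{2m_0}{\epsilon m_2\hrho(x)^2}\,\frac{\sum_j\hat K(x,x_j)\,\delta f(x,x_j)}{\sum_j\hat K(x,x_j)} .
\end{gather*}
Their limits are expressed through
\[
p_\alpha=p\brho^{2-2\alpha}=p^{1+\frac{2(\alpha-1)}d},\qquad
\calL^{(\alpha)}f=\Delta_{p_\alpha}f=\frac{\Div(p_\alpha\nabla f)}{p_\alpha},\qquad
\calE_{p_\alpha}(f,f)=\int_\calM p_\alpha|\nabla f|^2\,dV .
\]
We also write $\langle f,g\rangle_q=\int_\calM fgq\,dV$.

\subsection{Moments of the Kernel}

Let $Q$ be as in Lemma \ref{lem:chart} with $\rho=\brho$. For $\gamma\in\R$ define the symmetric kernel
\[
K_{h,\gamma}(x,y)=\epsilon^{-d/2}\,h\big(Q(x,y)/\epsilon\big)\,\big(\brho(x)\brho(y)\big)^{-\gamma}.
\]

\begin{proposition}\label{prop:moments}
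Let $h\ge0$ be continuous on $[0,\infty)$, exponentially decaying and not identically zero. Let $f\in C^\infty(\calM)$, and let $l\ge1$ be an integer.
As $\epsilon\to0$, uniformly in $x$,
\begin{align}
\int K_{h,\gamma}\,dP(y)&=m_0[h]\,\brho(x)^{-2\gamma}+O(\epsilon),\label{eq:mass}\\
\epsilon^{-l/2}\int K_{h,\gamma}\,|\delta f|^l\,dP(y)&=m_l[h]\,\brho(x)^{l-2\gamma}|\nabla f(x)|^l+O(\sqrt\epsilon),\label{eq:abs}\\
\frac2{\epsilon m_2[h]}\int K_{h,\gamma}\,\delta f\,dP(y)&=\brho(x)^{2-2\gamma}\calL^{(\gamma)}f(x)+O(\epsilon),\label{eq:first}\\
\frac1{\epsilon m_2[h]}\iint K_{h,\gamma}\,(\delta f)^2\,dP\,dP&=\calE_{p_\gamma}(f,f)+O(\epsilon).\label{eq:energy}
\end{align}
The constants depend on $(\calM,p,f,h,\gamma,l)$.
\end{proposition}

The next lemma transfers these formulas to $\hat K$. Let $k_*(t)=a_0e^{-at/2}$, $K=K_{k_0,\alpha}$ and $K_*=K_{k_*,\alpha}$.

\begin{lemma}\label{lem:compare}
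On $\calM\times\calM$ we have $|\hat K-K|\le O^{[\alpha]}(\erho)\,K_*$. In particular, $\hat K\le2K_*$ for large $N$.
\end{lemma}

\subsection{Convergence of the Dirichlet Form}

\begin{theorem}\label{thm:form}
Let $f\in C^\infty(\calM)$ and $\epsilon^{d/2}N=\Omega(\log N)$. For large $N$, with probability greater than $1-N^{-10}$,
\[
E_N(f,f)=\calE_{p_\alpha}(f,f)\big(1+O^{[\alpha]}(\erho)\big)+O^{[f,p]}(\epsilon)
+O^{[1]}\left(\sqrt{\frac{\log N}{N\epsilon^{d/2}}\int_\calM|\nabla f|^4p^{1+\frac{4(\alpha-1)}d}\,dV}\right).
\]
\end{theorem}

\subsection{Point-wise and Weak Convergence}

\begin{theorem}\label{thm:point}
Let $f\in C^\infty(\calM)$ and $\epsilon^{d/2}N=\Omega(\log N)$, and put $\sigma_N=\sqrt{\log N/(N\epsilon^{d/2+1})}$.
For large $N$ and each $x\in\calM$, with probability greater than $1-N^{-10}$,
\begin{align}
L^{(\alpha)}_{un}f(x)&=p(x)^{\frac{2(\alpha-1)}d}\calL^{(\alpha)}f(x)+O^{[f,p]}\Big(\epsilon,\frac{\erho}{\sqrt\epsilon}\Big)+O^{[1]}\Big(\|\nabla f\|_\infty\,p(x)^{\frac{2\alpha-1}d}\sigma_N\Big),\label{eq:un}\\
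L^{(\alpha)}_{rw'}f(x)&=\calL^{(\alpha)}f(x)+O^{[f,p]}\Big(\epsilon,\frac{\erho}{\sqrt\epsilon}\Big)+O^{[1]}\Big(\|\nabla f\|_\infty\,p(x)^{\frac1d}\sigma_N\Big).\label{eq:rw}
\end{align}
\end{theorem}

\begin{remark}
The errors tend to zero when $\epsilon^{d/2+1}N=\Omega(\log N)$ and $\erho=o(\sqrt\epsilon)$.
Theorems 3.5 and 3.6 of \cite{CW} assume the first of these conditions and $\erho=o(\epsilon)$. They follow because $\erho/\sqrt\epsilon\le\erho/\epsilon$.
\end{remark}

\begin{theorem}\label{thm:weak}
Let $f,\varphi\in C^\infty(\calM)$ and $\epsilon N=\Omega(\log N)$. For large $N$, with probability greater than $1-N^{-10}$,
\[
\langle\varphi,L^{(\alpha)}_{un}f\rangle_p=\langle\varphi,\Delta_{p_\alpha}f\rangle_{p_\alpha}+O^{[\varphi,f,p]}(\epsilon,\erho)+O^{[\varphi,f,p]}\left(\sqrt{\frac{\log N}N}\right).
\]
The last term is absent if $\varphi\equiv0$ or $\nabla f\equiv0$.
\end{theorem}

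\begin{remark}
In \cite[Theorem 3.7]{CW} the last term is $O^{[1]}\big(\|\varphi\|_\infty\|p^{\alpha/d}\|_\infty\,\calE_{p_\alpha}(f,f)^{1/2}\sqrt{\log N/(N\epsilon)}\big)$.
Outside the two trivial cases, the ratio of our term to this one is $O^{[\varphi,f,p]}(\sqrt\epsilon)\to0$.
So that theorem follows, with its stated dependence on $\varphi$, $f$ and $p$.
\end{remark}

\section{Proofs}\label{sec:proofs}

Every random quantity below is an average over single samples or over pairs of samples, and one inequality controls all of them.

\begin{lemma}[Bernstein; Hoeffding {\cite[Section 5]{Hoeffding}}]\label{lem:bern}
Let $n\in\{1,2\}$, and let $H$ be a symmetric function of $n$ independent samples with $|H|\le b$ and $\E H^2\le\nu$.
Let $\bar H$ be its average over all $n$-element subsets of $N$ i.i.d.\ samples. Then for $t>0$,
\[
\Pr\big[|\bar H-\E H|\ge t\big]\le2\exp\left(-\frac{\lfloor N/n\rfloor\,t^2}{2\nu+4bt/3}\right).
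\]
\end{lemma}

The case $n=2$ reduces to the moment generating function bound for $n=1$ by Jensen's inequality, since $\bar H$ is a mean, over permutations, of averages over $\lfloor N/2\rfloor$ disjoint pairs.
We only use the following consequence. If $b^2/\nu=o(N/\log N)$, then for large $N$,
\begin{equation}\label{eq:bern}
|\bar H-\E H|<8\sqrt{\nu\log N/N}\qquad\text{with probability at least }1-N^{-15}.
\end{equation}
Indeed, for this $t$ we have $bt=o(\nu)$, so the tail bound is at most $2N^{-16+o(1)}$.
We also use that a smooth function on $\calM$ is Lipschitz for the Euclidean distance, since it extends to a smooth compactly supported function on $\R^D$.

\subsection{Proof of Theorem \ref{thm:knn}}

\begin{proof}
Apply Lemma \ref{lem:chart} with $\rho\equiv1$. The linear Taylor term of $J_x$ integrates to zero over a ball, so for $t<c$,
\[
P\{y:\|y-x\|<t\}=\int_{B_t}J_x(u)\,du=v_d\,p(x)\,t^d\big(1+O(t^2)\big).
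\]
Let $\tau=C_0r^2+\frac9d\sqrt{\log N/k}$, which tends to $0$ for any fixed $C_0$.
Fix $x$, and let $S_\pm$ count the points of $Y$ at distance less than $(1\pm\tau)r\brho(x)$ from $x$. The means of these counts are
\[
\mu_\pm=k(1\pm\tau)^d\big(1+O(r^2)\big)=k\big(1\pm d\tau+O(\tau^2,r^2)\big),
\]
with constants independent of $C_0$ once $\tau\le1/2$. Since $r^2\le\tau/C_0$, we can fix $C_0=C_0(\calM,p)$ so that, for large $N$,
\[
\pm(\mu_\pm-k)\ge0.9\,d\tau k\ge8.1\sqrt{k\log N}>8\sqrt{\mu_\pm\log N}.
\]
Apply \eqref{eq:bern} to $S_\pm/N$, with $b=1$ and $\nu=\mu_\pm/N$; this is allowed because $k=\Omega(\log N)$.
With probability at least $1-2N^{-15}$ we get $S_-<k<S_+$, and hence $|\hrho(x)/\brho(x)-1|\le\tau$.

As $\calM$ is a finite union of Lipschitz images of a $d$-dimensional cube, it has an $r^3$-net of $O(r^{-3d})=O(N^3)$ points.
The bound just proved holds on the whole net with probability $1-O(N^{-12})$.
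Moving $x$ by at most $r^3$ changes each of its distances to the points of $Y$ by at most $r^3$, and so also the $k$-th smallest of them.
Thus $\hrho$ changes by at most $r^2$, while $\brho$ changes by $O(r^3)$.
It follows that $\sup_\calM|\hrho/\brho-1|\le\tau+O(r^2)$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:moments} and Lemma \ref{lem:compare}}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Fix $x$ and use Lemma \ref{lem:chart} with $\rho=\brho$. For a bounded function $F$ on $\calM$, put
\[
\Phi(u)=\brho(x)^{-\gamma}\,(F\brho^{-\gamma})(\psi_x(u))\,J_x(u),\qquad u\in B_c .
\]
The kernel is exponentially small in $1/\epsilon$ where $Q\ge c^2$, so the substitution $y=\psi_x(\sqrt\epsilon\,u)$ gives
\begin{equation}\label{eq:radial}
\int K_{h,\gamma}(x,y)F(y)\,dP(y)=\int_{|u|<c/\sqrt\epsilon}h(|u|^2)\,\Phi(\sqrt\epsilon\,u)\,du+O(e^{-c'/\epsilon})
\end{equation}
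for some $c'>0$. When $\Phi$ is replaced by a function of polynomial growth, the integral on the right can be extended to $\R^d$ with an error of the same kind.

\underline{Proof of \eqref{eq:abs}}:
We have $\delta f(x,\psi_x(u))=w\cdot u+O(|u|^2)$, where $|w|=\brho(x)|\nabla f(x)|$, and $J_x(0)=1$.
For $F=|\delta f(x,\cdot)|^l$ this gives $\Phi(u)=\brho(x)^{-2\gamma}|w\cdot u|^l+O(|u|^{l+1})$.
Insert this in \eqref{eq:radial} and rotate $w$ onto the first axis.

\underline{Proof of \eqref{eq:mass}}:
For smooth $F$, expand $\Phi$ to third order, with remainder $O(|u|^4)$.
Monomials that are odd in some coordinate integrate to zero against $h(|u|^2)$, so \eqref{eq:radial} equals
\begin{equation}\label{eq:parity}
m_0[h]\,\Phi(0)+\frac\epsilon2\,m_2[h]\,\Delta_{\R^d}\Phi(0)+O(\epsilon^2).
\end{equation}
Now take $F=1$.

\underline{Proof of \eqref{eq:first} and \eqref{eq:energy}}:
For $F=\delta f(x,\cdot)$ we have $\Phi(0)=0$.
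By \eqref{eq:parity}, the left side of \eqref{eq:first} equals $g(x)+O(\epsilon)$, uniformly in $x$, for some function $g$ that does not depend on $\epsilon$.
Being a uniform limit of continuous functions, $g$ is continuous.
To identify it, note that exchanging $x$ and $y$ gives, for any bounded symmetric kernel $S$ and any $\varphi\in C^\infty(\calM)$,
\begin{equation}\label{eq:sym}
2\iint S\,\varphi(x)\,\delta f\,dP\,dP=-\iint S\,\delta\varphi\,\delta f\,dP\,dP .
\end{equation}
Take $S=K_{h,\gamma}$, divide by $\epsilon m_2[h]$, and let $\epsilon\to0$.
On the right, write $4\,\delta\varphi\,\delta f=(\delta(f+\varphi))^2-(\delta(f-\varphi))^2$ and use \eqref{eq:abs} with $l=2$. The result is
\[
\int\varphi\,g\,p\,dV=-\int p_\gamma\,\nabla\varphi\cdot\nabla f\,dV=\int\varphi\,\Div(p_\gamma\nabla f)\,dV .
\]
Since $\varphi$ is arbitrary, $g=p^{-1}\Div(p_\gamma\nabla f)=\brho^{2-2\gamma}\calL^{(\gamma)}f$, which proves \eqref{eq:first}.
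Finally, take $\varphi=f$ in \eqref{eq:sym} and insert \eqref{eq:first} on the left to get \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Let $t=Q(x,y)/\epsilon$ and $\lambda=\brho(x)\brho(y)/(\hrho(x)\hrho(y))$. Then $\lambda\in[0.8,1.25]$, $|\lambda-1|\le3\erho$, and
\[
\hat K-K=\epsilon^{-d/2}\big(\brho(x)\brho(y)\big)^{-\alpha}\big(\lambda^\alpha k_0(\lambda t)-k_0(t)\big).
\]
On that interval, $|\partial_\lambda(\lambda^\alpha k_0(\lambda t))|\le O^{[\alpha]}(1)\,(1+t)e^{-0.8at}\le O^{[\alpha]}(1)\,k_*(t)$.
The mean value theorem gives the first claim. The second follows from $K\le K_*$ and $\erho\to0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:form}, \ref{thm:point} and \ref{thm:weak}}

Each proof applies \eqref{eq:bern}, so we first record the means and the bounds that give $b$ and $\nu$.
Write $\hat K=K+O^{[\alpha]}(\erho)K_*$. Applying \eqref{eq:energy} to $K$ and to $K_*$ gives
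\begin{equation}\label{eq:mean2}
\frac1{\epsilon m_2}\iint\hat K\,(\delta f)^2\,dP\,dP=\calE_{p_\alpha}(f,f)\big(1+O^{[\alpha]}(\erho)\big)+O(\epsilon).
\end{equation}
Applying \eqref{eq:first} to $K$, and \eqref{eq:abs} with $l=1$ to $K_*$, gives
\begin{equation}\label{eq:mean1}
\ell(x):=\frac2{\epsilon m_2}\int\hat K\,\delta f\,dP(y)=\brho(x)^{2-2\alpha}\calL^{(\alpha)}f(x)+O\Big(\epsilon,\frac{\erho}{\sqrt\epsilon}\Big).
\end{equation}
From $\hat K\le2K_*$ we also have, for $l=0,1,2$,
\begin{equation}\label{eq:size}
\hat K\,|\delta f|^l=O(\epsilon^{(l-d)/2}),\qquad \hat K^2\le4\epsilon^{-d/2}K_{k_*^2,\,2\alpha},
\end{equation}
where the first bound holds because $|\delta f|=O(\sqrt Q)$ and $t^{l/2}k_*(t)$ is bounded.

If $\nabla f\equiv0$, then $\delta f$ vanishes near the diagonal, so $E_N(f,f)$ and $\sup_\calM|L^{(\alpha)}_{un}f|$ are $O(e^{-c'/\epsilon})$ for every sample.
Theorems \ref{thm:form} and \ref{thm:weak} and formula \eqref{eq:un} then hold with no variance term. In proving these three we therefore assume $\nabla f\not\equiv0$.

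\begin{proof}[Proof of Theorem \ref{thm:form}]
Let $H=\hat K(\delta f)^2/(\epsilon m_2)$, a symmetric function of two samples that vanishes on the diagonal.
Then $E_N(f,f)=(1-1/N)\bar H$, and $\E H$ is given by \eqref{eq:mean2}. Put
\[
I=\int\brho^{4-4\alpha}|\nabla f|^4\,dP=\int|\nabla f|^4p^{1+\frac{4(\alpha-1)}d}\,dV>0 .
\]
By \eqref{eq:size} we can take $b=O(\epsilon^{-d/2})$. By \eqref{eq:size} and \eqref{eq:abs} with $l=4$, for large $N$,
\[
\E H^2\le\frac{4\epsilon^{-d/2}}{m_2^2}\big(m_4[k_*^2]\,I+O(\sqrt\epsilon)\big)\le\nu:=\frac{8m_4[k_*^2]}{m_2^2}\,\epsilon^{-d/2}I .
\]
As $b^2/\nu=O(\epsilon^{-d/2})=o(N/\log N)$, \eqref{eq:bern} proves the stated formula for $\bar H$.
On the same event, $\bar H-E_N(f,f)=\bar H/N=O(1/N)$, which is of smaller order than the variance term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Let $H(y)=2\hat K(x,y)\,\delta f(x,y)/(\epsilon m_2)$. Then $L^{(\alpha)}_{un}f(x)=\bar H$, and $\E H$ is given by \eqref{eq:mean1}.
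By \eqref{eq:size} we can take $b=O(\epsilon^{-(d+1)/2})$. By \eqref{eq:size} and \eqref{eq:abs} with $l=2$, for large $N$,
\[
\E H^2\le\frac{16\epsilon^{-d/2-1}}{m_2^2}\big(m_2[k_*^2]\,\brho(x)^{2-4\alpha}|\nabla f(x)|^2+O(\sqrt\epsilon)\big)
\le\nu:=\frac{32m_2[k_*^2]}{m_2^2}\,\frac{\brho(x)^{2-4\alpha}\|\nabla f\|_\infty^2}{\epsilon^{d/2+1}} .
\]
Again $b^2/\nu=O(\epsilon^{-d/2})$, uniformly in $x$. Since $\brho^{1-2\alpha}=p^{(2\alpha-1)/d}$, \eqref{eq:bern} gives \eqref{eq:un}.

Next consider the degree $d_N(x)=\frac1N\sum_j\hat K(x,x_j)$.
By Lemma \ref{lem:compare} and \eqref{eq:mass}, its mean is $m_0\brho(x)^{-2\alpha}+O(\epsilon,\erho)$.
By \eqref{eq:size} and \eqref{eq:mass}, we can take both $b$ and $\nu$ to be constant multiples of $\epsilon^{-d/2}$.
So \eqref{eq:bern} bounds its fluctuation by $O(\sqrt\epsilon\,\sigma_N)=o(1)$. On this event $d_N(x)>0$, and
\[
L^{(\alpha)}_{rw'}f(x)=\frac{m_0}{\hrho(x)^2d_N(x)}\,L^{(\alpha)}_{un}f(x)
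=(1+\zeta)\,\brho(x)^{2\alpha-2}L^{(\alpha)}_{un}f(x),\qquad \zeta=O(\epsilon,\erho,\sqrt\epsilon\,\sigma_N)=o(1).
\]
Insert \eqref{eq:un} and use $\brho^{2\alpha-2}\brho^{1-2\alpha}=p^{1/d}$. This gives \eqref{eq:rw} with the extra term $\zeta\,\calL^{(\alpha)}f(x)$.
That term is zero if $\nabla f\equiv0$. Otherwise the errors in \eqref{eq:rw} absorb it for large $N$, because $\sqrt\epsilon\to0$ and $p$ is bounded below.
Both events hold together with probability at least $1-2N^{-15}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The case $\varphi\equiv0$ is trivial. In general $\langle\varphi,L^{(\alpha)}_{un}f\rangle_p=\bar H$, where
\[
H(y)=\frac2{\epsilon m_2}\int\hat K\,\varphi(x)\,\delta f\,dP(x)
=-\varphi(y)\,\ell(y)-\frac2{\epsilon m_2}\int\hat K\,\delta\varphi\,\delta f\,dP(x).
\]
The second expression comes from $\varphi(x)=\varphi(y)-\delta\varphi(x,y)$ and the symmetry of $\hat K$.
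By the first expression, \eqref{eq:sym} with $S=\hat K$, and \eqref{eq:mean2} applied to $f\pm\varphi$,
\[
\E H=-\int p_\alpha\nabla\varphi\cdot\nabla f\,dV+O(\epsilon,\erho)=\langle\varphi,\Delta_{p_\alpha}f\rangle_{p_\alpha}+O(\epsilon,\erho).
\]
In the second expression, $\ell=O(1+\erho/\sqrt\epsilon)$ by \eqref{eq:mean1}.
The remaining term is $O(1)$, by $\hat K\le2K_*$, the inequality $2|\delta\varphi\,\delta f|\le(\delta\varphi)^2+(\delta f)^2$, and \eqref{eq:abs}.
Thus \eqref{eq:bern} applies with $b=O(1+\erho/\sqrt\epsilon)$ and $\nu=b^2$, and gives
\[
\bar H-\E H=O\left(\sqrt{\frac{\log N}N},\ \erho\sqrt{\frac{\log N}{N\epsilon}}\right).
\]
The second entry is $o(\erho)$ because $\epsilon N=\Omega(\log N)$.
\end{proof}

\section{Discussion}

The coordinates of Lemma \ref{lem:chart} explain the factor $p(x)^{1/d}$ in \eqref{eq:rw}, which is the advantage of self-tuning found in \cite{CW}.
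In these coordinates the data have density one at the base point, whatever the value of $p(x)$.
The gradient of $f$ is multiplied by $\brho$ and the operator is divided by $\brho^2$, which leaves $\brho^{-1}=p^{1/d}$.

The derivative of $k_0$ enters only in Lemma \ref{lem:compare}.
The smoothness of $Q$, on the other hand, is essential to the argument, which therefore does not apply as it stands to affinities built from the maximum or minimum of two bandwidths.
Like \cite{CW}, we have used the independence of $X$ and $Y$; for a bandwidth estimated from $X$ itself, see \cite{CTW}.
We have not revisited the fixed-bandwidth theorems that \cite{CW} includes for comparison, or the alternative limit in its Appendix C.

\begin{thebibliography}{99}\small

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BH} T.~Berry and J.~Harlim. Variable bandwidth diffusion kernels. \emph{Appl. Comput. Harmon. Anal.}, 40:68--96, 2016.

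\bibitem{BS} T.~Berry and T.~Sauer. Consistent manifold representation for topological data analysis. \emph{Found. Data Sci.}, 1:1--38, 2019.

\bibitem{CGT} J.~Calder and N.~Garc\'ia Trillos. Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs. \emph{Appl. Comput. Harmon. Anal.}, 60:123--175, 2022.

\bibitem{CTW} X.~Cheng, Y.~Tan and N.~Wu. Improved convergence rate of $k$NN graph Laplacians: differentiable self-tuned affinity. arXiv:2410.23212.

\bibitem{CW} X.~Cheng and H.-T.~Wu. Convergence of graph Laplacian with kNN self-tuned kernels. \emph{Inf. Inference}, 11:889--957, 2022. arXiv:2011.01479.

\bibitem{CL} R.~R.~Coifman and S.~Lafon. Diffusion maps. \emph{Appl. Comput. Harmon. Anal.}, 21:5--30, 2006.

\bibitem{GNT} H.~Gu\'erin, D.-T.~Nguyen and V.~C.~Tran. Strong uniform convergence of Laplacians of random geometric and directed kNN graphs on compact manifolds. arXiv:2212.10287.

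\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Jiang} H.~Jiang. Density level set estimation on manifolds with DBSCAN. In \emph{ICML}, 2017. arXiv:1703.03503.

\bibitem{Milnor} J.~Milnor. \emph{Morse Theory}. Princeton University Press, 1963.

\bibitem{Singer} A.~Singer. From graph to manifold Laplacian: the convergence rate. \emph{Appl. Comput. Harmon. Anal.}, 21:128--134, 2006.

\bibitem{THJ} D.~Ting, L.~Huang and M.~I.~Jordan. An analysis of the convergence of graph Laplacians. In \emph{ICML}, 2010. arXiv:1101.5435.

\bibitem{Wong} R.~Wong. \emph{Asymptotic Approximations of Integrals}. SIAM, 2001.

\bibitem{Xu} L.~Xu. On the convergence of graph Laplacians with a symmetric divergence. arXiv:2607.05892, 2026.

\bibitem{ZP} L.~Zelnik-Manor and P.~Perona. Self-tuning spectral clustering. In \emph{Advances in Neural Information Processing Systems 17}, 2004.

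\end{thebibliography}

\appendix

\section{Construction of the Local Charts}\label{app:chart}

\begin{proof}[Proof of Lemma \ref{lem:chart}]
Let $\theta$ be a local parametrization of $\calM$ around an arbitrary point $\theta(0)$. For $s,v$ near $0\in\R^d$,
\[
\theta(s+v)-\theta(s)=T(s,v)\,v,\qquad T(s,v)=\int_0^1\theta'(s+tv)\,dt .
\]
Since $T(0,0)$ is injective, the $d\times d$ matrix
\[
A(s,v)=\frac{T(s,v)^\top T(s,v)}{\rho(\theta(s))\,\rho(\theta(s+v))}
\]
is positive definite near the origin, and its positive square root is smooth there. Put $u=A(s,v)^{1/2}v$, so that
\[
Q(\theta(s),\theta(s+v))=v^\top A(s,v)\,v=|u|^2 .
\]
At the origin, the map $(s,v)\mapsto(s,u)$ has the invertible differential $\operatorname{diag}(I,A(0,0)^{1/2})$.
It therefore maps some open neighborhood $U$ of the origin diffeomorphically onto $B_{2\eta}\times B_{2\eta}$, for some $\eta>0$.
Write its inverse as $(s,v(s,u))$, and for $x=\theta(s)$ with $|s|\le\eta$ define
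\[
\psi_x(u)=\theta\big(s+v(s,u)\big).
\]
Then $Q(x,\psi_x(u))=|u|^2$. Both $\psi_x$ and $J_x=(p\circ\psi_x)\det\big((\psi_x')^\top\psi_x'\big)^{1/2}$ are jointly smooth in $(s,u)$, so their derivatives are bounded on $|s|,|u|\le\eta$.

The pairs $(\theta(s),\theta(s+v))$ with $(s,v)\in U$ form an open subset of $\calM\times\calM$ that contains the compact set $\{(\theta(s),\theta(s)):|s|\le\eta\}$.
For small $c\le\eta$, this open set therefore contains every pair $(\theta(s),y)$ with $|s|\le\eta$ and $Q(\theta(s),y)<c^2$.
Hence $\psi_x$ maps $B_c$ onto $\{y:Q(x,y)<c^2\}$.
Finitely many of the sets $\theta(B_\eta)$ cover $\calM$. We take the smallest of their constants $c$, and for each $x$ we use any one of them that contains $x$.

Finally, $\|\psi_x(u)-x\|^2=\rho(x)\rho(\psi_x(u))|u|^2$. This shows that $\psi_x(0)=x$ and, on comparing quadratic terms, that $\|\psi_x'(0)u\|=\rho(x)|u|$.
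Consequently $J_x(0)=p(x)\rho(x)^d$.
\end{proof}

\end{document}
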